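\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand\qfor{\quad\text{for }}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Shea's minimum modulus problem]{Shea's minimum modulus problem: \\ the classical bounds are not sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shea asked for the best constant $D(\lambda)$ such that every entire function of lower order~$\lambda$ satisfies $\limsup_{r\to\infty}\log m(r)/T(r)\ge D(\lambda)$, where $m(r)$ is the minimum modulus and $T(r)$ is the Nevanlinna characteristic. For $\lambda>3/2$ the known bounds are $-\pi\lambda\le D(\lambda)\le-\pi\lambda/2$. We show that the upper bound is not sharp for any $\lambda\in(3/2,2)$, although it is the correct constant along each ray, and that the lower bound is not sharp for any $\lambda\ge 3/2$. We also show that Wiman's conjecture on the minimum modulus fails for real entire functions with only real zeros.
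\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $f$ be a transcendental entire function. We write
\[
m(r)=m(r,f)=\min_{|z|=r}|f(z)|\quad\text{and}\quad M(r)=M(r,f)=\max_{|z|=r}|f(z)|
\]
for its {\it minimum modulus} and {\it maximum modulus}, and
\[
T(r)=T(r,f)=\frac1{2\pi}\int_0^{2\pi}\log^+|f(re^{i\theta})|\,d\theta
\]
for its {\it Nevanlinna characteristic}. The {\it order} and {\it lower order} of $f$ are the upper and lower limits of $\log T(r)/\log r$ as $r\to\infty$.

How small can $m(r)$ be, for all large $r$, in comparison with the growth of~$f$? For lower order less than~1, the $\cos\pi\rho$ theorem gives a sharp answer in terms of $M(r)$; see \cite{Kj}. Wiman conjectured that in general
\begin{equation}\label{wiman}
\limsup_{r\to\infty}\frac{\log m(r)}{\log M(r)}\ge-1 .
\end{equation}
The analogue of \eqref{wiman} holds along every ray, by a theorem of Beurling \cite{Be}, and along every curve tending to $\infty$, by a theorem of Hayman and Kjellberg \cite{HK}. However, Hayman \cite{Ha} showed that \eqref{wiman} itself fails for some functions of large or infinite order, and Fryntov \cite{Fr} gave counterexamples of every order greater than~1. Recently Wang \cite{Wa} showed that the best constant for lower order $\lambda$ is asymptotic to $-2\log\lambda$ as $\lambda\to\infty$.

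Much less is known when $\log M(r)$ is replaced by $T(r)$. A problem of Shea \cite[Problem~2.39]{HL} asks for the value of
\[
D(\lambda)=\inf\left\{\limsup_{r\to\infty}\frac{\log m(r,f)}{T(r,f)}: f\text{ is entire of lower order }\lambda\right\}.
\]
This is known for $\lambda<1$. For $\lambda>3/2$, the bounds recorded in \cite{HL} are
\begin{equation}\label{known}
-\pi\lambda\le D(\lambda)\le-\frac{\pi\lambda}{2}.
\end{equation}
The lower bound is due to Petrenko \cite{Pe} and is sharp in the larger class of meromorphic functions. The upper bound is due to Ess\'en and Shea \cite{ES}. No progress is reported in \cite{HL}, and we know of no published improvement of either bound.

The upper bound is the natural candidate for $D(\lambda)$. It is attained by $\exp(z^2)$ when $\lambda=2$ and, as we show in Theorem~\ref{lower}(b), it is the right constant along every ray. Our main result is that it is nevertheless wrong for a whole interval of orders.

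\begin{theorem}\label{main}
Let $3/2<\lambda<2$. There is an entire function $f$ of order and lower order $\lambda$ such that
\[
\limsup_{r\to\infty}\frac{\log m(r)}{T(r)}<-\frac{\pi\lambda}{2}.
\]
\end{theorem}

{\it Remarks.} 1. Making $f$ small on a disconnected set that meets every circle is the approach of Hayman \cite{Ha} and Fryntov \cite{Fr}. The additional difficulty here is that every region in which $f$ is large contributes to $T(r)$, whereas only the largest values contribute to $M(r)$.

2. Our function is small on a family of intervals of the real axis. Most circles meet one of these intervals on the positive axis, where an uneven distribution of zeros gives a gain at almost no cost in $T(r)$. The remaining circles pass close to zeros of high multiplicity on the negative axis. For $3/2<\lambda<2$ these zeros can be placed in a sector that does not contribute to $T(r)$.

We prove Theorem~\ref{main} in Section~\ref{interval}. In Section~\ref{real} we show that, for orders close to~2, all the zeros can be taken to be real. Recall that the {\it Laguerre--P\'olya class} consists of the locally uniform limits of real polynomials with only real zeros. It contains every canonical product of genus~1 with real zeros.

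\begin{theorem}\label{LP}
There exist $c>0$ and $\lambda_0<2$ with the following property. For $\lambda_0<\lambda<2$ there is a function $f$ in the Laguerre--P\'olya class, of order and lower order $\lambda$, such that
\[
\limsup_{r\to\infty}\frac{\log m(r)}{T(r)}\le-\frac{\pi\lambda}{2}\bigl(1+c(2-\lambda)\bigr)
\quad\text{and}\quad
\limsup_{r\to\infty}\frac{\log m(r)}{\log M(r)}\le-1-c(2-\lambda).
\]
\end{theorem}

In particular, these functions do not satisfy \eqref{wiman}. We are not aware of earlier counterexamples to Wiman's conjecture with only real zeros.

In Section~\ref{bounds} we turn to the lower bound in \eqref{known}. Shea's refinement of Petrenko's theorem (see \cite{Fu}) shows that a function which is nearly extremal for that bound has few zeros. We show, on the other hand, that an entire function with few zeros must be large on both sides of a point where it is very small, and this increases $T(r)$. This leads to part~(a) of the next result. Part~(b) is much simpler and may well be known.

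\begin{theorem}\label{lower}
Let $f$ be an entire function of lower order $\lambda$, where $3/2\le\lambda<\infty$. Then
\begin{itemize}
\item[(a)] $\displaystyle\limsup_{r\to\infty}\frac{\log m(r)}{T(r)}\ge-\frac78\,\pi\lambda$;
\item[(b)] $\displaystyle\limsup_{r\to\infty}\frac{\log|f(re^{i\theta})|}{T(r)}\ge-\frac{\pi\lambda}{2}$, for each fixed $\theta\in\R$.
\end{itemize}
\end{theorem}

Together, Theorems~\ref{main} and~\ref{lower} give the following information about Shea's problem.

\begin{corollary}
\begin{itemize}
\item[(a)] If $\lambda\ge3/2$, then $D(\lambda)\ge-\frac78\pi\lambda$.
\item[(b)] If $3/2<\lambda<2$, then $-\frac78\pi\lambda\le D(\lambda)<-\frac12\pi\lambda$, so neither bound in \eqref{known} is sharp.
\end{itemize}
\end{corollary}

These results fall short of a complete solution of Shea's problem. We do not find the exact value of $D(\lambda)$ for any $\lambda\ge3/2$, and we do not decide whether the upper bound in \eqref{known} is sharp for $\lambda\ge2$.

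\section{Functions with order in the interval $(3/2,2)$}\label{interval}

We prove Theorem~\ref{main} by constructing a subharmonic function and then approximating it. For a subharmonic function $u$ we put
\[
T(r,u)=\frac1{2\pi}\int_0^{2\pi}u^+(re^{i\theta})\,d\theta .
\]
The approximation lemma that we need is a special case of results of Azarin \cite{Az}. We include a proof, since we need to know where the zeros lie.

\begin{lemma}\label{approx}
Let $1<\lambda<2$ and $L>1$. Let $u$ be subharmonic in $\C$, with Riesz measure $\mu\ne0$, and suppose that $u(Lz)=L^\lambda u(z)$ for $z\in\C$. Then there is a canonical product $f$ of genus~$1$, whose zeros lie in the support of $\mu$, with the following properties.
\begin{itemize}
\item[(a)] $T(r,f)=T(r,u)+o(r^\lambda)$ as $r\to\infty$.
\item[(b)] Let $X$ be a relatively closed subset of $\C\setminus\{0\}$ with $LX=X$, and let $A\in\R$. If $u(z)\le A|z|^\lambda$ on $X$, then $\log|f(z)|\le(A+o(1))|z|^\lambda$ as $z\to\infty$ in $X$.
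\end{itemize}
\end{lemma}

\begin{proof}
Put $E(z)=(1-z)e^z$. We have $\mu(LB)=L^\lambda\mu(B)$ for Borel sets $B$, so $\mu(\{|z|\le r\})\le Cr^\lambda$ for $r>0$. Therefore $\int\log|E(z/\zeta)|\,d\mu(\zeta)$ is a subharmonic function with Riesz measure $\mu$. It differs from $u$ by a harmonic function $H$ with $H(Lz)=L^\lambda H(z)$, and $H=0$ because $\lambda$ is not an integer.

For $n\ge1$, divide the annulus $\{L^n\le|z|<L^{n+1}\}$ into $n^2$ cells of diameter $O(L^n/n)$. In each cell $B$ with $\mu(B)\ge1$, place a zero at a point of the support of $\mu$, with multiplicity the integer part of $\mu(B)$. Let $\nu$ be the counting measure of these zeros and let $f$ be the corresponding canonical product. The measures $\nu_n(B)=L^{-n\lambda}\nu(L^nB)$ converge weakly to $\mu$ on $\C\setminus\{0\}$, and $\nu_n(\{|z|\le r\})\le C'r^\lambda$ for all $n$ and $r$. It follows that the functions
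\[
u_n(z)=L^{-n\lambda}\log|f(L^nz)|=\int\log|E(z/\zeta)|\,d\nu_n(\zeta)
\]
are locally uniformly bounded above. They also converge to $u$ as distributions. Indeed, if $\varphi$ is a test function, then $\iint\varphi(z)\log|E(z/\zeta)|\,dx\,dy$ is continuous for $\zeta\neq0$, is $O(|\zeta|^{-1})$ near~0 and is $O(|\zeta|^{-2})$ near~$\infty$.

By \cite[Theorem~4.1.9]{Ho}, we deduce that $u_n\to u$ in $L^1_{\rm loc}$ and that
\[
\limsup_{n\to\infty}\,\sup_Y(u_n-\varphi)\le\sup_Y(u-\varphi)
\]
whenever $Y$ is compact and $\varphi$ is continuous on $Y$. Taking $Y=X\cap\{1\le|z|\le L\}$ and $\varphi(z)=A|z|^\lambda$, we obtain part~(b). Also, the increasing functions $T(r,u_n)$ converge in $L^1_{\rm loc}$ to the continuous function $T(r,u)$. Hence they converge uniformly on $[1,L]$, which gives part~(a).
\end{proof}

In this section and the next we use coordinates $(x,y)$ defined by
\[
z=\exp\bigl((x+iy)/\lambda\bigr),\quad\text{so}\quad |z|^\lambda=e^x .
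\]
The lines $y=0$ and $y=\pi\lambda$ correspond to the positive and negative real axes. We define $u$ in the strip $0\le y\le\pi\lambda$ and extend it by putting $u(\bar z)=u(z)$. Thus
\begin{equation}\label{Tu}
T(r,u)=\frac1{\pi\lambda}\int_0^{\pi\lambda}u^+(x,y)\,dy,\quad\text{where } r^\lambda=e^x.
\end{equation}
Our functions satisfy $u(x+1,y)=e\,u(x,y)$ and $u\le Ce^x$. If such a function is subharmonic in $\C\setminus\{0\}$, then it extends to a subharmonic function in $\C$, and Lemma~\ref{approx} applies with $L=e^{1/\lambda}$.

The gain on the positive axis comes from the following harmonic function. It is negative on most of the line $y=0$, and it is small away from that line however short the exceptional intervals are.

\begin{lemma}\label{qlemma}
Let $0<\ell<1/2$. There exist $K\ge1$ and a function $q(x,y)$, harmonic in a neighbourhood of the half-plane $y\ge0$, such that $q(x+1,y)=e\,q(x,y)$ and
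\begin{align}
|q(x,y)|\le Ke^x\ \text{ and }\ |q_y(x,y)|&\le Ke^x,&&\text{for } y\ge0,\label{q1}\\
|q(x,y)|&\le e^x/100,&&\text{for } y\ge1,\label{q2}\\
q(x,0)&\le-e^x/2,&&\text{for }\dist(x,\Z)\ge\ell.\label{q3}
\end{align}
\end{lemma}

\begin{proof}
For $0<\sigma<1$ and $w=x+iy$, put
\[
Q(w)=\frac{2\sigma e^{2\pi iw}}{1-\sigma e^{2\pi iw}}\quad\text{and}\quad q(x,y)=\Real\bigl(e^wQ(w)\bigr).
\]
Then
\[
1+\Real Q(x)=\frac{1-\sigma^2}{|1-\sigma e^{2\pi ix}|^2},
\]
which tends to 0 as $\sigma\to1$, uniformly for $\dist(x,\Z)\ge\ell$. So we can fix $\sigma$ such that \eqref{q3} holds. The functions $Q$ and $Q'$ are bounded for $y\ge0$, which gives \eqref{q1}. For $y\ge1$ we have $|Q(w)|\le2/(e^{2\pi}-1)<1/100$, which gives \eqref{q2}.
\end{proof}

We are now ready to construct the function in Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{main}]
The function $u$ will be close to $-e^x\cos y$ for $0\le y\le3\pi/2$, and negative in most of the remaining strip. This strip has width
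\[
\alpha=\pi\lambda-\frac{3\pi}2\in(0,\pi/2),
\]
and we deal with it first. Put
\[
h(y)=c\left(1-\frac{\cos(y-\pi\lambda)}{\cos\alpha}\right),\quad\text{where } c=\tfrac12\cot\alpha>0 .
\]
Then $h<0$ on $(3\pi/2,\pi\lambda]$, and
\begin{equation}\label{hprop}
h(3\pi/2)=0,\qquad h'(3\pi/2)=-\tfrac12,\qquad \Delta\bigl(e^xh(y)\bigr)=ce^x .
\end{equation}
Since $-\cos y$ vanishes at $3\pi/2$ and has derivative $-1$ there, we can choose $\eta\in(0,\alpha/2)$ such that, with $t=|y-3\pi/2|\le\eta$,
\begin{equation}\label{cross}
\begin{aligned}
h(y)&\le-\cos y-t/4,&&\text{if } y\le3\pi/2,\\
h(y)&\ge-\cos y+t/4,&&\text{if } y\ge3\pi/2.
\end{aligned}
\end{equation}

Next we concentrate some of the Riesz mass of $e^xh(y)$ at points, by the device used in \cite[Lemma~4.1]{Wa}. Let
\[
\phi(t)=\log t+\tfrac12(1-t^2),\qfor 0\le t\le1,\qquad\text{and}\qquad\phi(t)=0,\qfor t\ge1 .
\]
Then $\phi$ is increasing and $\phi(1)=\phi'(1)=0$. Put $\rho=\alpha/4<1/2$, $\beta=c\rho^2/4$ and $w_n=n+i\pi\lambda$, and define
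\[
v(x,y)=e^xh(y)+\beta\sum_{n\in\Z}e^n\phi\bigl(|x+iy-w_n|/\rho\bigr).
\]
The $n$th term of the sum is supported in the closed disc with centre $w_n$ and radius~$\rho$. These discs are disjoint and lie in the half-plane $y>3\pi/2+\eta$. The Laplacian of the $n$th term, including the factor $\beta$, is a positive mass at $w_n$ together with the constant density $-2\beta e^n/\rho^2=-ce^n/2$ on the disc. Since $e^x\ge e^{n-1/2}>e^n/2$ there, \eqref{hprop} shows that $v$ is subharmonic. Also, $v$ is symmetric about the line $y=\pi\lambda$, and
\begin{equation}\label{vneg}
v(x,y)<0,\qfor 3\pi/2<y\le\pi\lambda .
\end{equation}
Choose $\ell\in(0,\rho)$ so small that $\beta\phi(\ell/\rho)\le-4$. Then
\begin{equation}\label{dips}
v(x,\pi\lambda)\le-4e^{x-1/2}\le-2e^x,\qfor\dist(x,\Z)\le\ell .
\end{equation}

Let $K$ and $q$ be given by Lemma~\ref{qlemma} for this value of $\ell$. All the quantities introduced so far are now fixed. For a small number $\tau>0$, with $8K\tau<\eta$, we put
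\[
g(x,y)=e^x(-\cos y+K\tau\sin y)+\tau q(x,y),\qfor y\ge0 .
\]
This function is harmonic and, by \eqref{q1},
\begin{equation}\label{gprop}
g_y(x,0)\ge0\quad\text{and}\quad|g(x,y)+e^x\cos y|\le2K\tau e^x .
\end{equation}
We define
\[
u=\begin{cases}
g,&0\le y\le3\pi/2-\eta,\\
\max\{g,v\},&3\pi/2-\eta\le y\le3\pi/2+\eta,\\
v,&3\pi/2+\eta\le y\le\pi\lambda.
\end{cases}
\]
By \eqref{cross} and \eqref{gprop}, for $8K\tau<t\le\eta$ we have
\begin{equation}\label{gv}
g>v\ \text{ on the line } y=3\pi/2-t\quad\text{and}\quad g<v\ \text{ on the line } y=3\pi/2+t .
\end{equation}
So $u$ is subharmonic in the open strip. After reflection, it is subharmonic across $y=\pi\lambda$ by the symmetry of $v$, and across $y=0$ because $g_y(x,0)\ge0$. Clearly $u(x+1,y)=e\,u(x,y)$ and $u\le Ce^x$.

Now consider the set
\begin{equation}\label{Xset}
X=\{(x,0):\dist(x,\Z)\ge\ell\}\cup\{(x,\pi\lambda):\dist(x,\Z)\le\ell\},
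\end{equation}
which meets every circle $|z|=r$, $r>0$. By \eqref{q3} and \eqref{dips},
\begin{equation}\label{gain}
u\le-(1+\tau/2)e^x\quad\text{on } X .
\end{equation}

It remains to estimate $T(r,u)$. Let $J$ be the set of $y$ within distance $8K\tau$ of $\pi/2$ or $3\pi/2$. For $y\in J$, both $u$ and $g$ are $O(\tau e^x)$. For $y\notin J$, it follows from \eqref{vneg}, \eqref{gprop} and \eqref{gv} that $u=g>0$ if $\pi/2<y<3\pi/2$, and that $u<0$ otherwise. Since the integral of $\sin y$ over $[\pi/2,3\pi/2]$ is zero, we obtain
\[
\int_0^{\pi\lambda}u^+\,dy=\int_{\pi/2}^{3\pi/2}g\,dy+O(\tau^2e^x)=2e^x+\tau\int_{\pi/2}^{3\pi/2}q\,dy+O(\tau^2e^x),
\]
where the implied constants are independent of $x$ and $\tau$. By \eqref{q2}, the last integral has modulus at most $\pi e^x/100$. So, by \eqref{Tu}, we can fix $\tau$ so small that
\begin{equation}\label{cost}
\frac{r^\lambda}{\pi\lambda}\le T(r,u)\le\frac{2}{\pi\lambda}(1+\tau/4)\,r^\lambda,\qfor r>0 .
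\end{equation}

Finally, let $f$ be the entire function given by Lemma~\ref{approx}. By \eqref{cost} it has order and lower order $\lambda$, and by \eqref{gain} and \eqref{cost} it satisfies
\[
\limsup_{r\to\infty}\frac{\log m(r,f)}{T(r,f)}\le-\frac{\pi\lambda}{2}\cdot\frac{1+\tau/2}{1+\tau/4}<-\frac{\pi\lambda}2 .\qedhere
\]
\end{proof}

\section{Functions with only real zeros}\label{real}

The function $v$ in Section~\ref{interval} has Riesz mass off the real axis. When $\lambda$ is close to~2 we can do without it, because $|f|$ can then be made almost equally small on the two halves of the real axis. We use Lemma~\ref{qlemma} on each half, arranging that the two families of exceptional intervals do not overlap.

\begin{proof}[Proof of Theorem~\ref{LP}]
Let $K$ and $q$ be given by Lemma~\ref{qlemma} with $\ell=1/4$, so $K$ is an absolute constant. For $\lambda$ slightly less than~2, put
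\[
\psi=\frac\pi2(2-\lambda)\quad\text{and}\quad\tau=\frac{\sin\psi}{2K}\ge\frac{2-\lambda}{2K}.
\]
In the strip $0\le y\le\pi\lambda$ we define the harmonic functions
\[
u_0(x,y)=-e^x\cos(y+\psi)
\]
and
\[
u(x,y)=u_0(x,y)+\tau q(x,y)+\tau e^{-1/2}q\bigl(x+\tfrac12,\pi\lambda-y\bigr).
\]
Since $\pi\lambda+2\psi=2\pi$, the function $u_0$ is unchanged when $y$ is replaced by $\pi\lambda-y$. On each edge of the strip it has the value $-e^x\cos\psi$ and inward normal derivative $e^x\sin\psi$. By \eqref{q1}, the inward normal derivative of $u$ on each edge is at least
\[
e^x(\sin\psi-2K\tau)=0 .
\]
Thus $u$ extends by reflection to a subharmonic function in $\C$ whose Riesz measure lies on the real axis. This measure is non-zero, since $u(x+1,y)=e\,u(x,y)$, $u\not\equiv0$ and $\lambda$ is not an integer.

Let $X$ be the set \eqref{Xset} with $\ell=1/4$. If $\dist(x,\Z)\le1/4$, then $\dist(x+\frac12,\Z)\ge1/4$. So at each point of $X$ we can apply \eqref{q3} to one of the two terms involving $q$, and \eqref{q2} to the other. Since $1-\cos\psi=O(\tau^2)$, we deduce that
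\[
u\le-\bigl(\cos\psi+\tau/2-\tau/100\bigr)e^x\le-(1+\tau/3)e^x\quad\text{on } X,
\]
provided that $\lambda$ is sufficiently close to~2.

For such $\lambda$, it follows from \eqref{q1} that $u<0$ when $y\le1$ or $y\ge\pi\lambda-1$. The remaining values of $y$ form an interval of length less than~5, on which $|u-u_0|\le\tau e^x/50$, by \eqref{q2}. Since $\int_0^{\pi\lambda}u_0^+\,dy=2e^x$, we obtain
\[
u(z)\le(1+\tau/20)|z|^\lambda\quad\text{and}\quad\frac{r^\lambda}{\pi\lambda}\le T(r,u)\le\frac2{\pi\lambda}(1+\tau/20)\,r^\lambda .
\]

Lemma~\ref{approx} now gives a canonical product $f$ of genus~1 with only real zeros, which has order and lower order $\lambda$. Applying part~(b) of that lemma to both $X$ and $\C\setminus\{0\}$, we find that the two upper limits in Theorem~\ref{LP} are at most $-\gamma\pi\lambda/2$ and $-\gamma$, respectively, where
\[
\gamma=\frac{1+\tau/3}{1+\tau/20}\ge1+\frac\tau4\ge1+\frac{2-\lambda}{8K}.\qedhere
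\]
\end{proof}

\section{Functions of lower order at least $3/2$}\label{bounds}

In this section we prove Theorem~\ref{lower}. Dividing $f$ by a monomial changes $\log|f|$ and $T(r)$ by $O(\log r)=o(T(r))$, so we may assume that $f(0)=1$. We work on the cylinder with coordinates $(s,\theta)$, where $z=e^{s+i\theta}$. We put
\[
u(s,\theta)=\log|f(e^{s+i\theta})|,\qquad d(s)=-\log m(e^s),\qquad N(s)=\frac1{2\pi}\int_0^{2\pi}u(s,\theta)\,d\theta,
\]
and from now on we write $T(s)$ for $T(e^s,f)$. Let $(s_j,\theta_j)$ be the zeros of $f$, repeated according to multiplicity. By Jensen's formula,
\begin{equation}\label{jensen}
0\le N\le T,\qquad N''=\sum_j\delta_{s_j},\qquad\frac1{2\pi}\int_0^{2\pi}|u(s,\theta)|\,d\theta\le2T(s),
\end{equation}
where $\delta_{s_j}$ is the unit mass at $s_j$. We also need the function
\[
p(s)=\max_\theta\bigl(u(s,\theta-\pi/\lambda)+u(s,\theta+\pi/\lambda)\bigr)\ge2N(s)\ge0 .
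\]

The proof uses three lemmas. The first provides a weight that behaves like $e^{-\lambda s}$ and for which end effects are negligible. Throughout, $0<\varepsilon<1/2$, and implied constants may depend on $f$ and $\lambda$ but not on $\varepsilon$.

\begin{lemma}\label{weight}
There exist $S>3$ and a smooth positive decreasing function $\omega$ on $\R$ such that, for $s,t\in\R$,
\begin{equation}\label{w1}
|\omega'|\le2\lambda\omega,\qquad|\omega''-\lambda^2\omega|\le3\lambda\varepsilon\omega,\qquad\omega(s-t)\le e^{\lambda t+\varepsilon|t|}\omega(s),
\end{equation}
and
\begin{equation}\label{w2}
\omega(0)+T(S+2)\omega(S)\le\varepsilon I,\quad\text{where } I=\int_2^ST(s)\omega(s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Take $\omega(s)=e^{-\lambda s}/\cosh(\varepsilon(s-a))$, where $a\ge2$. Then \eqref{w1} holds, and $\omega(0)\le2e^{-\varepsilon a}$. Since $f$ has lower order $\lambda$, for large $a$ we have
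\[
I_0=\int_a^{a+1}T(s)\omega(s)\,ds\ge\tfrac12e^{-\lambda}\,T(a)e^{-\lambda a}\ge e^{-\varepsilon a/2}.
\]
So we can fix $a$ such that $\omega(0)\le\varepsilon I_0/2$. Using the lower order again, we have $\liminf_{s\to\infty}T(s)e^{-(\lambda+\varepsilon)s}=0$. So we can choose $S>a+1$ such that $T(S+2)\omega(S)\le\varepsilon I_0/2$.
\end{proof}

Let $\chi$ be a smooth function with values in $[0,1]$ that is supported in $[0,S+2]$ and equals~1 on $[1,S+1]$. We choose it so that $\chi'$ and $\chi''$ are bounded by an absolute constant, and we put
\[
\Omega=\chi\omega\quad\text{and}\quad\av{G}=\int_\R G(s)\Omega(s)\,ds .
\]
It follows from \eqref{w1} and \eqref{w2} that
\begin{equation}\label{avg}
\av{T}=I+O(\varepsilon I),\quad\text{and}\quad\int_\R G\,\Omega''\,ds=\lambda^2\av{G}+O(\varepsilon I)\quad\text{whenever } G=O(T).
\end{equation}

The second lemma contains averaged forms of Shea's inequality \cite{Fu} and of Govorov's theorem \cite{Go}, the latter for two arcs instead of one. The proof uses a simple version of Baernstein's star function \cite{Ba}.

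\begin{lemma}\label{arcs}
For $0<\psi\le\pi/2$ we have
\begin{equation}\label{shea}
\av{N}\cos\psi+\frac{\av{d}}{\pi\lambda}\sin\psi\le I+O(\varepsilon I).
\end{equation}
Also,
\begin{equation}\label{pair}
\av{p}\le\pi\lambda I+O(\varepsilon I).
\end{equation}
\end{lemma}

\begin{proof}
For $s\in\R$ and $0\le x\le\pi/(2\lambda)$, define
\begin{align*}
U_1(s,x)&=\max_\theta\frac1{2\pi}\int_x^{2\pi-x}u(s,\theta+y)\,dy,\\
U_2(s,x)&=\max_\theta\frac1{2\pi}\int_{-x}^x\bigl(u(s,\theta-\pi/\lambda+y)+u(s,\theta+\pi/\lambda+y)\bigr)\,dy .
\end{align*}
These integrals are continuous in $(s,x,\theta)$. For fixed $\theta$ they are subharmonic in $(s,x)$. Indeed, if $u$ is smooth, then the Laplacian of each integral is the same integral with $u$ replaced by $\Delta u$, and the general case follows by smoothing. So $U_1$ and $U_2$ are continuous and subharmonic.

Since $\lambda\ge3/2$, the two arcs in the definition of $U_2$ do not overlap, so $U_1\le T$ and $U_2\le T$. Comparing each maximum with the mean over $\theta$, we also have
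\[
U_1(s,x)\ge(1-x/\pi)N(s)\ge0\quad\text{and}\quad U_2(s,x)\ge0 .
\]
Moreover, $U_1(s,0)=N(s)$ and $U_2(s,0)=0$, and
\begin{equation}\label{deriv}
\liminf_{x\to0}\frac{U_1(s,x)-N(s)}{x}\ge\frac{d(s)}\pi,\qquad\liminf_{x\to0}\frac{U_2(s,x)}{x}\ge\frac{p(s)}\pi .
\end{equation}

Let $Y_i(x)=\av{U_i(\cdot,x)}$ for $i=1,2$. By subharmonicity and \eqref{avg},
\[
Y_i''\ge-\int_\R U_i\,\Omega''\,ds\ge-\lambda^2Y_i-C\varepsilon I
\]
as distributions. In particular, $Y_i$ is the sum of a convex function and a quadratic, so $Y_i'(0+)$ exists. The quotients in \eqref{deriv} are at least $-N(s)/\pi$, so Fatou's lemma gives
\[
Y_1'(0+)\ge\av{d}/\pi\quad\text{and}\quad Y_2'(0+)\ge\av{p}/\pi .
\]
By variation of constants, the differential inequality implies that
\[
Y_i(x)\ge Y_i(0)\cos\lambda x+\frac{Y_i'(0+)}{\lambda}\sin\lambda x-\frac{C\varepsilon I}{\lambda^2},\qfor0<x\le\frac\pi{2\lambda}.
\]
Since $Y_i\le\av{T}$, we obtain \eqref{shea} by taking $i=1$ and $\lambda x=\psi$, and \eqref{pair} by taking $i=2$ and $\lambda x=\pi/2$.
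\end{proof}

The third lemma is where we show that $f$ is large on both sides of its minimum, unless it has many zeros. It is a version of Carleman's formula in a sector of opening $2\pi/\lambda$. The sector is centred on a point of minimum modulus, and its direction is allowed to depend on the radius in an arbitrary way. We put
\[
\Lambda(\rho)=\log\left|\frac{1+\rho}{1-\rho}\right|,\qfor\rho>0 .
\]
The function $\Lambda(\rho)-2\rho$ is positive on $(0,1)$ and decreases from $+\infty$ to $-\infty$ on $(1,\infty)$. Let $\rho_0$ be its zero. Since $\Lambda(6/5)=\log11<12/5$, we have
\begin{equation}\label{rho0}
1<\rho_0<6/5 .
\end{equation}

\begin{lemma}\label{carleman}
We have
\[
\int_2^Sd(s)\omega(s)\,ds\le\frac{\pi\lambda}2I+2\lambda\rho_0\av{N}+O(\varepsilon I).
\]
\end{lemma}

\begin{proof}
For $t\in\R$ and $|\theta|\le\pi/\lambda$, put $\xi=e^{-\lambda(t+i\theta)/2}$, so $\Real\xi\ge0$, and define
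\[
k(t,\theta)=\log\left|\frac{1-\xi}{1+\xi}\right|+2\Real\xi .
\]
We put $k=0$ on the rest of the cylinder. With $\rho=|\xi|=e^{-\lambda t/2}$ and $x=\cos(\lambda\theta/2)$, we have
\begin{equation}\label{kform}
k(t,\theta)=2\rho x-\tanh^{-1}\frac{2\rho x}{1+\rho^2}.
\end{equation}
This is a concave function of $x\in[0,1]$ that vanishes at $x=0$ and equals $2\rho-\Lambda(\rho)$ at $x=1$. Therefore
\begin{equation}\label{kappa}
-k(t,\theta)\le\kappa(t),\quad\text{where }\kappa(t)=\max\{\Lambda(\rho)-2\rho,0\}.
\end{equation}
It also follows from \eqref{kform} that the inward normal derivative of $k$ on the lines $\theta=\pm\pi/\lambda$ is
\[
b(t)=\frac{\lambda\rho^3}{1+\rho^2}>0 .
\]
So $\Delta k$ consists of a mass $2\pi$ at the origin and a mass of density $b(t)$ on each of these two lines. In addition,
\begin{equation}\label{ksize}
|k|+|k_t|\le C\min\{\rho,\rho^3\},\qfor|t|\ge1 .
\end{equation}

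We need two integrals. Since $e^{\lambda t}=\rho^{-2}$, the first is
\begin{equation}\label{intb}
\int_\R b(t)e^{\lambda t}\,dt=\int_0^\infty\frac{2\,d\rho}{1+\rho^2}=\pi .
\end{equation}
For the second, note that $\frac12(1-\rho^{-2})\Lambda(\rho)+1/\rho$ is a continuous primitive of $(\Lambda(\rho)-2\rho)\rho^{-3}$ that tends to~0 as $\rho\to0$. Since $\Lambda(\rho_0)=2\rho_0$, this gives
\begin{equation}\label{intk}
\int_\R\kappa(t)e^{\lambda t}\,dt=\frac2\lambda\int_0^{\rho_0}\frac{\Lambda(\rho)-2\rho}{\rho^3}\,d\rho=\frac{2\rho_0}\lambda .
\end{equation}
Both integrands are $O(e^{-\lambda|t|/2})$ as $|t|\to\infty$, and $\varepsilon<1/2<\lambda/2$. So inserting a factor $e^{\varepsilon|t|}$ changes each integral by $O(\varepsilon)$.

Now take $\sigma\in[2,S]$ such that $f$ has no zeros on $|z|=e^\sigma$, and choose $\theta^*$ with $u(\sigma,\theta^*)=-d(\sigma)$. Applying Green's identity to $u$ and the compactly supported function $\chi(s)k(s-\sigma,\theta-\theta^*)$, we obtain
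\begin{multline*}
\sum_j\chi(s_j)k(s_j-\sigma,\theta_j-\theta^*)=-d(\sigma)+R(\sigma)\\
+\frac1{2\pi}\int_\R\chi(s)b(s-\sigma)\bigl(u(s,\theta^*-\pi/\lambda)+u(s,\theta^*+\pi/\lambda)\bigr)\,ds,
\end{multline*}
where $2\pi R(\sigma)$ is the integral of $u\,(2\chi'k_t+\chi''k)$ over the cylinder. Hence, by \eqref{kappa},
\begin{equation}\label{pointwise}
d(\sigma)\le\frac1{2\pi}\int_\R\chi(s)b(s-\sigma)p(s)\,ds+\sum_j\chi(s_j)\kappa(s_j-\sigma)+|R(\sigma)| .
\end{equation}
The derivatives of $\chi$ are supported in $[0,1]\cup[S+1,S+2]$, where $|s-\sigma|\ge1$. So, by \eqref{jensen} and \eqref{ksize},
\[
|R(\sigma)|\le C\bigl(e^{\lambda\sigma/2}+T(S+2)e^{-3\lambda(S-\sigma)/2}\bigr).
\]
By \eqref{w1} and \eqref{w2}, this implies that
\[
\int_2^S|R(\sigma)|\,\omega(\sigma)\,d\sigma=O\bigl(\omega(0)+T(S+2)\omega(S)\bigr)=O(\varepsilon I).
\]

We now multiply \eqref{pointwise} by $\omega(\sigma)$ and integrate over $[2,S]$. The functions $b$, $\kappa$ and $p$ are non-negative, so the last inequality in \eqref{w1}, together with \eqref{intb} and \eqref{intk}, gives
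\[
\int_2^Sd(\sigma)\omega(\sigma)\,d\sigma\le\Bigl(\frac12+O(\varepsilon)\Bigr)\av{p}+\Bigl(\frac{2\rho_0}\lambda+O(\varepsilon)\Bigr)\sum_j\Omega(s_j)+O(\varepsilon I).
\]
By \eqref{jensen} and \eqref{avg},
\[
\sum_j\Omega(s_j)=\int_\R N\,\Omega''\,ds=\lambda^2\av{N}+O(\varepsilon I).
\]
The result now follows from \eqref{pair} and the fact that $\av{N}=O(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Suppose that part~(a) is false. Replacing $f(z)$ by $f(Az)$ for a large constant $A$, we may assume that
\begin{equation}\label{hyp}
d(s)\ge\tfrac78\pi\lambda\,T(s),\qfor s\ge0 .
\end{equation}
We apply \eqref{shea} with $\sin\psi=7/8$ and $\cos\psi=\sqrt{15}/8$. By \eqref{hyp} and \eqref{avg}, this gives
\[
\av{N}\le\frac{\sqrt{15}}8\,I+O(\varepsilon I).
\]
Then Lemma~\ref{carleman} and \eqref{hyp} show that
\[
\frac78\pi\lambda\le\frac12\pi\lambda+2\lambda\rho_0\frac{\sqrt{15}}8+O(\varepsilon).
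\]
Letting $\varepsilon\to0$, we obtain $3\pi\le2\sqrt{15}\,\rho_0$. This is a contradiction, since $2\sqrt{15}\,\rho_0<9.3<3\pi$ by \eqref{rho0}.

For part~(b), after rotating and rescaling it is enough to show that if $u(s,0)\le-BT(s)$ for all $s\ge0$, where $B>0$, then $B\le\pi\lambda/2$. Let $F=\{\theta:\pi/2\le\lambda|\theta|\le3\pi/2\}$, which lies in $[-\pi,\pi]$ because $\lambda\ge3/2$. Define a non-negative $2\pi$-periodic function by
\[
W(\theta)=\begin{cases}
\sin\lambda|\theta|,&\lambda|\theta|\le\pi/2,\\
\frac12(1+\sin\lambda|\theta|),&\theta\in F,\\
0,&3\pi/(2\lambda)\le|\theta|\le\pi.
\end{cases}
\]
Then $W''+\lambda^2W$ consists of a mass $2\lambda$ at~0 and the constant density $\lambda^2/2$ on $F$. Since $u$ is subharmonic, it follows from \eqref{jensen} and \eqref{avg} that
\begin{align*}
0\le\iint u\,\Delta(\Omega W)&=2\lambda\av{u(\cdot,0)}+\frac{\lambda^2}2\Bigl\langle\int_Fu\,d\theta\Bigr\rangle+O(\varepsilon I)\\
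&\le(-2\lambda B+\pi\lambda^2)I+O(\varepsilon I).
\end{align*}
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

The proof of Theorem~\ref{main} depends on the strip $3\pi/2<y\le\pi\lambda$, in which $e^xh(y)$ is negative and has strictly positive Laplacian. This strip is empty when $\lambda=3/2$, and for $\lambda\ge2$ it is too wide to support such a function vanishing on its edge. In view of Theorem~\ref{lower}(b), it would be interesting to know whether the interval $(3/2,2)$ is exceptional, and in particular whether $D(\lambda)=-\pi\lambda/2$ for all sufficiently large~$\lambda$.

\end{document}
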